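\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title[Sharp incidence estimates for slabs and balls]{Sharp incidence estimates for $\alpha$-dimensional slabs and $\beta$-dimensional balls in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest number of incidences between an $\alpha$-dimensional family of $\delta$-neighborhoods of hyperplanes and a $\beta$-dimensional family of $\delta$-balls in $\R^n$, for all $n\ge2$ and $0\le\alpha,\beta\le n$. Fu and Ren solved the planar problem up to a factor $\delta^{-\eps}$. Our upper and lower bounds agree up to a constant, except on $n-1$ line segments of pairs $(\alpha,\beta)$, where they differ by one logarithm. On the critical segment $\alpha+\beta=n+1$ the true answer contains a logarithm. We also solve the problem, up to logarithms, for families of any prescribed cardinalities.
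\end{abstract}

\maketitle

\section{Introduction}
Fix $n\ge2$ and a scale $0<\delta\le\frac12$. By a $\delta$-ball we mean a ball of radius $\delta$ centered in $[-1,1]^n$. By a $\delta$-slab we mean the $\delta$-neighborhood of a hyperplane that meets $[-1,1]^n$. All collections are finite and may contain repetitions.

\begin{defn}
For a collection $P$ of $\delta$-balls and a collection $\T$ of $\delta$-slabs, put $I(P,\T)=\#\{(p,t)\in P\times\T: p\cap t\neq\emptyset\}$.
\end{defn}

We ask how large $I(P,\T)$ can be under the Katz--Tao spacing condition. The distance between two balls is the distance between their centers. The distance between the slabs around $\{z\cdot v=c\}$ and $\{z\cdot v'=c'\}$, where $|v|=|v'|=1$, is $\min_\pm|(v,c)\pm(v',c')|$.

\begin{defn}
A collection of $\delta$-balls or of $\delta$-slabs is a $(\delta,s,K)$-set if, for each $w\ge\delta$, at most $K(w/\delta)^s$ members lie within distance $w$ of any given member. Here $s\ge0$ and $K\ge1$.
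\end{defn}

\textit{Remark.} For $n=2$ this is the setting of Fu and Ren \cite{FR}, up to constants. A tube can be prolonged to a slab. Conversely, our examples can be placed along the diagonal of $[0,1]^2$ and cut to unit length.

Let $\T$ be a $(\delta,\alpha,K_\alpha)$-set and $P$ a $(\delta,\beta,K_\beta)$-set. In the plane, \cite[Theorem 1.4]{FR} gives $I(P,\T)\le C_\eps K_\alpha K_\beta\delta^{-f(\alpha,\beta)-\eps}$ with the optimal exponent $f$. For $\alpha,\beta>1$, Orponen \cite{O} proved an $\eps$-free version in terms of Riesz energies. For $\alpha,\beta\le1$, Orponen and Yi \cite{OY} described the near-extremal configurations.

In higher dimensions, partial results are known. Fu and Ren remark that their Fourier analytic estimate extends to slabs. D\k{a}browski, Orponen and Villa \cite{DOV} proved incidence bounds with a dimension condition on the points only. Pham, Shen and Tri \cite{PST}, using \cite{EIT}, obtained the sharp bound for $\alpha,\beta>\frac{n+1}2$ and an elementary bound for smaller exponents. Very recently, Yi \cite[Theorem 1.8]{Y} bounded the number of rich hyperplanes, sharply up to $\delta^{-\eps}$, when $\beta=k+b$ with $k\le n-2$ an integer and $0<b<\frac1{k+1}$. There are also the sharp Furstenberg estimates of Ren and Wang \cite{RW}, Cs\"ornyei and Stull \cite{CS}, and Nie \cite{N}. These assume that the balls on each individual slab are well spread, which generally fails for the extremal configurations of our problem.

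We find the optimal exponent $f_n(\alpha,\beta)$ for every $n$, $\alpha$ and $\beta$. If $|\alpha-\beta|\ge n-1$, put $f_n=\min(\alpha,\beta)+n-1$. Otherwise write $\alpha=j+a$ and $\beta=k+b$, with $j,k$ integers and $a,b\in[0,1)$, and put $f_n=\alpha+\beta-\kappa$, where
\begin{equation}\label{kappa}
\kappa=\begin{cases}
0,& j+k\le n-3,\\[2pt]
\dfrac{ab}{a+b},& j+k=n-2,\\[8pt]
\dfrac{\max(a,b)+ab}{1+\max(a,b)},& j+k=n-1,\\[8pt]
\min\Big(1,\dfrac{\alpha+\beta-n+1}{2}\Big),& j+k\ge n.
\end{cases}
\end{equation}
We read $0/0$ as $0$. The function $f_2$ is the exponent $f$ of \cite{FR}. Two sets of exponents play a special role:
\[
\Gamma=\{\alpha+\beta=n+1,\ 1<\alpha<n\},\qquad \Delta=\{j+k=n-2,\ a=b>0\}.
\]

\begin{theorem}\label{main}
Let $0\le\alpha,\beta\le n$, and let $\mathcal I$ be the maximum of $I(P,\T)$ over all $(\delta,\beta,K_\beta)$-sets of balls $P$ and $(\delta,\alpha,K_\alpha)$-sets of slabs $\T$. There is $K_0=K_0(n,\alpha,\beta)$ such that the following holds for $K_\alpha,K_\beta\ge K_0$.
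\begin{itemize}
\item[(a)] If $(\alpha,\beta)\notin\Gamma\cup\Delta$, then $\mathcal I\asymp K_\alpha K_\beta\,\delta^{-f_n(\alpha,\beta)}$.
\item[(b)] If $(\alpha,\beta)\in\Gamma$, then $\mathcal I\asymp K_\alpha K_\beta\,\delta^{-n}\log(1/\delta)$.
\item[(c)] If $(\alpha,\beta)\in\Delta$, then $1\lesssim \mathcal I/(K_\alpha K_\beta\,\delta^{-f_n(\alpha,\beta)})\lesssim\log(1/\delta)$.
\end{itemize}
The upper bounds hold for all $K_\alpha,K_\beta\ge1$.
\end{theorem}

Thus, already for $n=2$, the factor $\delta^{-\eps}$ in \cite{FR} can be deleted off $\Gamma\cup\Delta$ and cannot be deleted on $\Gamma$. We do not know whether the logarithm in (c) is needed. As an illustration in higher dimensions, take $n=4$ and $\alpha=\beta=\frac32$. The Fourier analytic $L^2$ bound \eqref{L2} gives only the trivial exponent $3$, whereas $f_4=\frac{11}4$.

The second theorem takes the cardinalities into account. Let $\varphi_s$ be the function on $[0,n-1]$ that equals $\min(s,k)$ at each integer $k$ and is linear between consecutive integers. Put
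\[
\Lambda(X,Y)=\max_{\substack{1\le S\le 1/\delta\\ 0\le\tau\le n-1}}\ \frac1S\min\Big\{XY,\ \frac{YS^\beta}{(S\delta)^{\varphi_\beta(\tau)}},\ \frac{XS^\alpha}{(S\delta)^{\varphi_\alpha(n-1-\tau)}}\Big\}.
\]

\begin{theorem}\label{refined}
Let $0\le\alpha,\beta\le n$. Every $(\delta,\beta,K_\beta)$-set of balls $P$ and $(\delta,\alpha,K_\alpha)$-set of slabs $\T$ satisfy
\[
I(P,\T)\lesssim\log^3(1/\delta)\,K_\alpha K_\beta\,\Lambda\big(|P|/K_\beta,\,|\T|/K_\alpha\big).
\]
Conversely, if $1\le X\le\delta^{-\beta}$, $1\le Y\le\delta^{-\alpha}$ and $K_\alpha,K_\beta\ge K_0$, then there are such sets with $|P|\lesssim K_\beta X$, $|\T|\lesssim K_\alpha Y$ and $I(P,\T)\gtrsim K_\alpha K_\beta\Lambda(X,Y)$.
\end{theorem}

As an application, we measure how much the dot product of two Frostman measures can concentrate. Eswarathasan, Iosevich and Taylor \cite{EIT} proved the bound $O(\delta)$ below for $\alpha=\beta>\frac{n+1}2$, and Iosevich and Senger \cite{IS} showed that this threshold cannot be lowered.

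\begin{corollary}\label{dot}
Let $0\le\alpha,\beta\le n$. Let $\mu,\nu$ be Borel measures on $B(0,2)\subset\R^n$ with $\mu(B_r)\le r^\beta$ and $\nu(B_r)\le r^\alpha$ for every ball $B_r$ of radius $r$. Then
\[
(\mu\times\nu)\{(z,z'):|z\cdot z'-1|\le\delta\}\lesssim\delta^{\alpha+\beta-f_n(\alpha,\beta)},
\]
with an extra factor $\log(1/\delta)$ on $\Gamma\cup\Delta$. For each $\delta$ this is attained up to a constant, except possibly for the logarithm on $\Delta$.
\end{corollary}

Here is the plan. Section 2 contains the examples. For the upper bounds, write $\beta=k+b$. We cut $P$ by random flats of codimension $k$, which leaves $b$-dimensional slices, and we count pairs of points in each slice as in Kaufman's argument \cite{K}. Random slicing and projection go back to Marstrand and Mattila (see \cite{M}), and \cite{CS} uses them to lower the dimension of an incidence problem. The difficulty is that many slabs may have the same trace on a slice. For small $\alpha$, Section 3 controls this by a projection estimate. For large $\alpha$, Section 4 uses orthogonality in the $k$ variables that were sliced away. Section 5 deduces the results above, and the Appendix checks a spacing condition.

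\vspace{4mm}
\noindent\textbf{Notation.} Implicit constants may depend on $n,\alpha,\beta$, and $A\asymp B$ means $A\lesssim B\lesssim A$. We write $d=n-1$, $D=\delta^{-1}$ and $e(z)=e^{2\pi iz}$. A grid cube of side $w$ is a translate of $[0,w)^m$ by an element of $w\Z^m$.

We mostly work in the following model, which is justified in Subsection \ref{reduction}. A ball is a point $p=(x,y)\in\R^d\times\R$. A slab is a point $t=(\xi,\eta)\in\R^d\times\R$, which stands for the hyperplane $y=\xi\cdot x-\eta$. Put
\[
\Phi(p,t)=y+\eta-x\cdot\xi .
\]
A \emph{configuration} consists of a $(\delta,\beta,C_0)$-set $P$ and a $(\delta,\alpha,C_0)$-set $\T$ of points of $B(0,C_0)$, where $C_0$ is a constant that we suppress. We write $p\sim t$ if $|\Phi(p,t)|\le C_0\delta$, and $I(P,\T)$ counts these pairs. Since $\Phi$ is symmetric, the roles of $(P,\beta)$ and $(\T,\alpha)$ can always be exchanged. In the upper bounds, $D$ is a power of $2$.

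\section{Constructions}
Constructions 1 and 2 attain $\Lambda(X,Y)$. Constructions 3 and 4 produce the logarithm on $\Gamma$. We use four simple devices.

\begin{itemize}
\item \emph{Grids.} If $0\le s\le m$ and $1\le X\le S^s$, a cube of side $S\delta$ in $\R^m$ contains a $(\delta,s)$-set of $\asymp X$ points. It suffices to take part of a regular grid with $\lceil S^{s/m}\rceil^m$ points.

\item \emph{Shifting.} Suppose that $M$ pairs satisfy $|\Phi|\lesssim S\delta$, where $1\le S\le D$. By pigeonholing, some translate of $P$ by $O(S\delta)$ in the $y$-direction has $\gtrsim M/S$ incidences with $\T$.

\item \emph{Lifting.} Let $Z=\delta\Z\cap[0,1]$. Replace each $(x,y)\in P$ by the points of $Z^k\times\{0\}^j\times\{(x,y)\}$, and each $(\xi,\eta)\in\T$ by the points of $\{0\}^k\times Z^j\times\{(\xi,\eta)\}$. This raises $n,\alpha,\beta$ by $j+k,j,k$. It multiplies $|P|,|\T|,I$ by factors comparable to $D^k,D^j,D^{j+k}$.

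\item \emph{Planar symmetries.} For $u,v\in\R$ put
\begin{align*}
g_{u,v}(x,y)&=(x+u,\ y+v(1+x)-u),\\
g^*_{u,v}(\xi,\eta)&=(\xi+v,\ \eta+u(1+v+\xi)-v).
\end{align*}
Then $\Phi(g_{u,v}p,g^*_{u,v}t)=\Phi(p,t)$.
\end{itemize}

\subsection{Construction 1}
Let $1\le X\le D^\beta$, $1\le Y\le D^\alpha$ and $0\le\tau\le d$. Put $\sigma=\varphi_\beta(\tau)$ and $\sigma^*=\varphi_\alpha(d-\tau)$. We build a configuration with
\begin{equation}\label{c1}
|P|\lesssim X,\qquad|\T|\lesssim Y,\qquad I(P,\T)\gtrsim\min(XY,\,YD^\sigma,\,XD^{\sigma^*}).
\end{equation}
Write $\tau=k+\gamma$, with $0\le k\le d-1$ an integer and $0\le\gamma\le1$. In this construction we set
\[
j=d-1-k,\quad \alpha'=\alpha-j,\quad\beta'=\beta-k,\quad a=\min(1,\alpha'_+),\quad b=\min(1,\beta'_+).
\]
The building block is the planar bundle of \cite{FR}. Let $P_0$ consist of $\lceil D^{\gamma b}\rceil$ equally spaced points of $[0,\delta^{1-\gamma}]\times\{0\}$. Let $\T_0$ consist of $\lceil D^{(1-\gamma)a}\rceil$ equally spaced points of $[0,\delta^\gamma]\times\{0\}$.

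If $\beta'\ge0$, the lift of $P_0$ is a $(\delta,\beta)$-set of size $\asymp D^\sigma$. If $\beta'<0$, then $\sigma=\beta$, and we use instead a $(\delta,\beta)$-set of size $\asymp D^\beta$ in $[0,1]^k\times\{0\}$. Treat $\T_0$ in the same way. In the resulting configuration every pair is incident. If $X\le D^\sigma$ or $Y\le D^{\sigma^*}$, passing to subsets gives \eqref{c1}.

Otherwise $N=\min(XD^{-\sigma},YD^{-\sigma^*})>1$, so $\alpha',\beta'>0$, and we need $\gtrsim ND^{\sigma+\sigma^*}$ incidences. If $N>D$, this number is at most $XY/N\le\delta XY$, and it is enough to take two grids and shift with $S=D$. It remains to treat $N=D^\lambda$ with
\begin{equation}\label{lambda}
0<\lambda\le\min\big(1,\ \beta'-\gamma b,\ \alpha'-(1-\gamma)a\big).
\end{equation}

\begin{lemma}\label{spacing}
There are positive integers $N_1,N_2$ with $N_1N_2\asymp N$ and the following property. If $u$ and $v$ range over $N_1^{-1}\Z\cap[0,1)$ and $N_2^{-1}\Z\cap[0,1)$, then $\bigcup g_{u,v}P_0$ is a $(\delta,\beta')$-set and $\bigcup g^*_{u,v}\T_0$ is a $(\delta,\alpha')$-set.
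\end{lemma}

The proof is in the Appendix. Lifting these $\asymp N$ bundles gives \eqref{c1}.

\subsection{Construction 2}
Let $1\le S\le D$ and $R=D/S$. Put $X_0=\min(X,S^\beta)$ and $Y_0=\min(Y,S^\alpha)$. Apply Construction 1 at scale $S\delta$ with cardinalities $X/X_0\le R^\beta$ and $Y/Y_0\le R^\alpha$. Replace each ball by a $(\delta,\beta)$-set of $\asymp X_0$ points within distance $O(S\delta)$ of it. Likewise replace each slab by a $(\delta,\alpha)$-set of $\asymp Y_0$ points. The result is a configuration at scale $\delta$, and each old incidence gives $\asymp X_0Y_0$ pairs with $|\Phi|\lesssim S\delta$. After shifting,
\[
I(P,\T)\gtrsim S^{-1}\min(XY,\,YX_0R^\sigma,\,XY_0R^{\sigma^*})\ge S^{-1}\min(XY,\,YS^\beta R^\sigma,\,XS^\alpha R^{\sigma^*}).
\]
The best choice of $S$ and $\tau$ gives $I(P,\T)\gtrsim\Lambda(X,Y)$.

\subsection{Construction 3}
Let $(\alpha,\beta)\in\Gamma$ with $\alpha,\beta$ integers, so that $\alpha,\beta\ge2$. We want $\gtrsim D^n\log D$ incidences. By lifting, we may assume $n=3$ and $\alpha=\beta=2$. Take $P=\T=\{(x_1,x_2,x_1x_2):x_1,x_2\in Z\}$. Then
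\[
\Phi(p,t)=(x_1-\xi_2)(x_2-\xi_1).
\]
There are $\gtrsim D\log D$ pairs of integers $0\le m,m'\le D/2$ with $mm'\le D$. Each gives $\gtrsim D^2$ incidences with $x_1-\xi_2=m\delta$ and $x_2-\xi_1=m'\delta$.

\subsection{Construction 4}
Let $(\alpha,\beta)\in\Gamma$ with $\alpha,\beta$ not integers. By lifting, we may assume $n=2$, $\beta=1+\gamma$ and $\alpha=2-\gamma$, where $0<\gamma<1$. We want $\gtrsim D^2\log D$ incidences. We nest bundles inside bundles, so that each generation contributes $\gtrsim D^2$. Anisotropic rescalings of the kind used here also appear in \cite{CPZ}.

Fix an integer $M\ge7/\min(\gamma,1-\gamma)$, and put
\[
N=2^M,\qquad A_i=2^{\lfloor iM(1-\gamma)\rfloor-\lfloor(i-1)M(1-\gamma)\rfloor},\qquad B_i=N/A_i .
\]
Then $A_i,B_i\ge64$, $A_1\cdots A_i\asymp N^{i(1-\gamma)}$ and $B_1\cdots B_i\asymp N^{i\gamma}$. We may assume $\delta=N^{-h}$ with $h$ a positive integer. The maps of generation $i$ are indexed by $u\in A_i^{-1}\Z\cap[0,1)$ and $v\in B_i^{-1}\Z\cap[0,1)$:
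\[
G_{u,v}(x,y)=g_{u,v}\Big(\frac x{A_i},\frac{y+\theta}N\Big),\qquad G^*_{u,v}(\xi,\eta)=g^*_{u,v}\Big(\frac\xi{B_i},\frac{\eta-\theta}N\Big).
\]
Here $\theta=0$ unless $u=v=\frac12$, in which case $\theta=\theta_i\in[-10,10]$ will be chosen below. Note that $\Phi(G_{u,v}p,G_{u,v}^*t)=\Phi(p,t)/N$.

All these maps send $\Omega=[0,1)\times[-4,4]$ into itself, and they preserve the class of lines with slope in $[0,1]$. The $N$ sets $G_{u,v}\Omega$ are disjoint. Indeed, different values of $u$ give disjoint horizontal intervals. For fixed $u$, changing $v$ changes the term $v(1+x/A_i)$ by at least $1/B_i\ge64/N$, while $|y+\theta|\le14$. The sets $G^*_{u,v}\Omega$ are disjoint for the same reason.

Let $\mu_h=\nu_h$ be length measure on $[0,1)\times\{0\}$. For $i=h,h-1,\dots,1$, let $\mu_{i-1}$ be the average of the images of $\mu_i$ under the maps $G_{u,v}$ of generation $i$. Define $\nu_{i-1}$ from $\nu_i$ and $G^*_{u,v}$ in the same way. Under each of these probability measures, the first coordinate is uniform on $[0,1)$. Put
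\[
q_i=N^{h-i}\,(\mu_i\times\nu_i)\{|\Phi|\le N^{i-h}\}.
\]
We claim that $\theta_i$ can be chosen so that $q_{i-1}\ge q_i+1/(20N^2)$. The product $\mu_{i-1}\times\nu_{i-1}$ is an average of $N^2$ terms. The $N$ terms with matching indices contribute exactly $q_i$ to $q_{i-1}$. Next consider $p,t\in\Omega$ with $x\le1/B_i$ and $\xi\le1/A_i$. These pairs have $\mu_i\times\nu_i$-measure $1/N$, and
\[
N\Phi(G_{1/2,1/2}\,p,\,G^*_{0,0}\,t)=\theta_i+\Big[\tfrac12B_ix+y+\eta-\big(\tfrac12+\tfrac x{A_i}\big)A_i\xi\Big].
\]
The bracket lies in $[-10,10]$. Averaging over $\theta_i$, we find a value for which the right side has modulus at most $N^{i-h}$ on a set of measure at least $N^{i-h-1}/20$. This term contributes at least $1/(20N^2)$ to $q_{i-1}$, which proves the claim. Hence $q_0\gtrsim h\asymp\log D$.

We turn to the spacing. Let $w=N^{-i}$ with $0\le i\le h$. The measure $\mu_0$ is carried by $N^i$ disjoint parallelograms of bounded slope, vertical thickness $8w$ and horizontal length $\asymp w^{1-\gamma}$. Each has mass $w$, distributed uniformly in the first coordinate. By comparing areas, a ball of radius $w$ meets $O(1)$ of them. So its $\mu_0$-measure is $\lesssim w\cdot w/w^{1-\gamma}=w^\beta$. In the same way its $\nu_0$-measure is $\lesssim w^2/w^\gamma=w^\alpha$.

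Finally, $\mu_0$ and $\nu_0$ are carried by line segments. Cut these into pieces of horizontal length $\delta$, which have masses $\asymp\delta^\beta$ and $\asymp\delta^\alpha$ respectively. Taking one point from each piece gives a configuration with $I(P,\T)\gtrsim D^{\alpha+\beta}\cdot\delta q_0\gtrsim D^2\log D$.

\section{Combinatorial upper bound}
The goal of this section is the following estimate. For $n=2$ it is the case $\alpha,\beta<1$ of \cite[Theorems 3.1 and 3.2]{FR}, with the loss $D^\eps$ replaced by $L$.

\begin{theorem}\label{comb}
Let $\alpha=j+a$ and $\beta=k+b$, where $j,k\ge0$ are integers with $j+k=d-1$ and $0<a,b<1$. Put $L=1$ if $a\ne b$, and $L=\log D$ if $a=b$. Then every configuration satisfies
\[
I(P,\T)\lesssim L\big(D^{ka+jb+ab}|P|^b|\T|^a\big)^{1/(a+b)}.
\]
\end{theorem}

We first set up the random slices, at a general resolution $1/R$ since Section 4 needs them too. Suppose $\beta=k+b$, with $0\le k\le d-1$ an integer and $0<b<1$, and put $l=d-k$. Apply a uniformly random orthogonal map of $\R^d$ to all the vectors $x_p$ and $\xi_t$ at once. This preserves $\Phi$ and all distances. Write the image of $z\in\R^d$ as $(z',z'')\in\R^k\times\R^l$. By \cite[Lemma 3.11]{M}, for $w>0$,
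\begin{equation}\label{proj}
\mathbb P(|z'|\le w)\lesssim(1+|z|/w)^{-k},\qquad\mathbb P(|z''|\le w)\lesssim(1+|z|/w)^{-l}.
\end{equation}
(Both bounds are trivial if $k=0$.) Let $1\le R\le D$ and $S=D/R$, and put $\rho(p,q)=1+R|p-q|$. With $C_1$ a large constant, the \emph{slice} through $p$ is
\[
\Sigma(p)=\{q\in P:\ |x_p'-x_q'|\le C_1/R,\ \ |y_p-y_q|\le C_1(|x_p-x_q|+1/R)\}.
\]

\begin{lemma}\label{slice}
Let $p\in P$.

(a) For $r>0$ and $b\le\sigma\le1$, put $U(p)=\sum_{q\in\Sigma(p)}\max(r,\rho(p,q))^{-\sigma}$. Then $\E U(p)\lesssim_\sigma S^\beta r^{b-\sigma}$ if $\sigma>b$, and $\E U(p)\lesssim S^\beta\log D$ if $\sigma=b$.

(b) Let $q\in\Sigma(p)$ and $0<w\lesssim1/\rho(p,q)$. The set of $\omega\in\R^l$ with $|\omega|\lesssim1$ and $|y_p-y_q-\omega\cdot(x_p''-x_q'')|\lesssim1/R$ meets $\lesssim w^{-l}/\rho(p,q)$ grid cubes of side $w$.
\end{lemma}

\begin{proof}
(a) The second condition defining $\Sigma(p)$ does not depend on the orthogonal map, and it forces $\rho(p,q)\asymp1+R|x_p-x_q|$. So \eqref{proj} gives $\mathbb P(q\in\Sigma(p))\lesssim\rho(p,q)^{-k}$. There are $\lesssim(2^iS)^\beta$ points $q$ with $2^i\le\rho(p,q)<2^{i+1}$. Therefore
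\[
\E U(p)\lesssim S^\beta\sum_{0\le i\lesssim\log D}2^{ib}\max(r,2^i)^{-\sigma},
\]
and (a) follows by summing separately over $2^i\le r$ and $2^i>r$.

(b) Since $q\in\Sigma(p)$, we have $\rho(p,q)\asymp1+R|x_p''-x_q''|$. If $R|x_p''-x_q''|\le1$, the bound is trivial. Otherwise $\omega$ lies in a bounded part of the $O(1/\rho(p,q))$-neighborhood of a hyperplane of $\R^l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comb}]
By symmetry we may assume $b\le a$. Note that $l=j+1>\alpha$. Take $R=D$, $\theta=(a-b)/2$ and $\sigma=b+\theta=a-\theta$. Fix any $r>0$.

Call $m$ admissible if it is a power of $2$ with $1\le m\le1+2C_0D$ and $m>r/2$. For $p\sim t$ and admissible $m$, let $h_m(p,t)$ be the number of $s\in\T$ such that $p\sim s$ and $\xi_s''$ lies in the same grid cube of side $1/m$ as $\xi_t''$. If $p\sim s$ and $p\sim t$, then $|s-t|\lesssim|\xi_s-\xi_t|+\delta$. Hence $\lesssim(2^iD/m)^\alpha$ slabs $s$ incident to $p$ have $|\xi_s-\xi_t|\le2^i/m$. By \eqref{proj},
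\[
\E h_m(p,t)\lesssim\sum_{i\ge0}2^{-il}(2^iD/m)^\alpha\lesssim(D/m)^\alpha .
\]
Call an incidence $(p,t)$ \emph{good} if
\begin{equation}\label{good}
U(p)\le CLr^{-\theta}\quad\text{and}\quad h_m(p,t)\le CL(m/r)^\theta(D/m)^\alpha\ \text{ for all admissible }m.
\end{equation}
The sum of $(m/r)^{-\theta}$ over admissible $m$ is $\lesssim L$. So by Lemma \ref{slice}(a) and Markov's inequality, each incidence is good with probability at least $\frac12$ when $C$ is large. Fix an orthogonal map for which at least half of the incidences are good. Put $H=CLr^b$. If $(p,t)$ is good, then at most $r^\sigma U(p)\le H$ points $q\in\Sigma(p)$ have $\rho(p,q)<r$.

For each $t$, divide the points $q\sim t$ into \emph{fibers} according to the grid cube of side $\delta$ containing $x_q'$. There are $\lesssim D^k$ fibers, and the fiber of $p$ is contained in $\Sigma(p)$. Fibers with at most $2H$ points account for $\lesssim HD^k|\T|$ incidences.

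Let $I'$ be the number of good incidences $(p,t)$ whose fiber has more than $2H$ points. Each of them extends to at least $H$ triples $(p,t,q)$ with $q$ in the fiber and $\rho(p,q)\ge r$. To count these triples, fix $p$ and $q$, and take the admissible $m$ with $m\le\rho(p,q)<2m$. Subtracting the relations $p\sim t$ and $q\sim t$ gives
\[
|y_p-y_q-\xi_t''\cdot(x_p''-x_q'')|\lesssim\delta .
\]
By Lemma \ref{slice}(b), $\xi_t''$ lies in one of $\lesssim m^{l-1}$ grid cubes of side $1/m$. By \eqref{good}, the number of choices of $t$ is then
\[
\lesssim m^{l-1}L(m/r)^\theta(D/m)^\alpha\asymp LD^\alpha r^{-\theta}\rho(p,q)^{-\sigma}.
\]
Sum over $q$ using the bound on $U(p)$, and then over $p$. This gives $HI'\lesssim L^2D^\alpha r^{b-a}|P|$. Altogether,
\[
I(P,\T)\lesssim L\big(|\T|D^kr^b+|P|D^\alpha r^{-a}\big).
\]
The theorem follows on choosing $r$ to make the two terms equal.
\end{proof}

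\section{Fourier analytic upper bound}
When $\alpha$ is large, the projection estimate for $h_m$ fails. We replace it by cancellation, after sorting the incidences by frequency as in the high-low method \cite{GSW,FR}.

\subsection{Orthogonality in some of the variables}
Fix a Schwartz function $\phi\ge0$ on $\R$ with $\phi\ge1$ on $[-C_0,C_0]$ and $\hat\phi$ supported in $[-1,1]$. Fix a smooth $\chi$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. From now on $R$ is a power of $2$ in $[1,D]$, and $S=D/R$. Define $\psi_R$ by
\[
\hat\psi_1(\lambda)=\hat\phi(\lambda/D)\chi(\lambda),\qquad\hat\psi_R(\lambda)=\hat\phi(\lambda/S)\big(\chi(\lambda)-\chi(2\lambda)\big)\quad(R\ge2).
\]
These functions are Schwartz uniformly in $R$ and $D$, and $\phi(Dz)=\sum_RS^{-1}\psi_R(Rz)$. Hence
\begin{equation}\label{decomp}
I(P,\T)\le\sum_RS^{-1}|J_R(P,\T)|,\qquad J_R(P,\T)=\sum_{p\in P}\sum_{t\in\T}\psi_R(R\,\Phi(p,t)).
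\end{equation}

Split $\R^d=\R^k\times\R^l$, where now $0\le k\le d$. Let $Q\subset\R^l$ be a grid cube of side $1/R$ with center $\omega$, and put $\T_Q=\{t\in\T:\xi_t''\in Q\}$. We only consider cubes with $\T_Q\ne\emptyset$, so $|\omega|\lesssim1$. Put $z_p=y_p-\omega\cdot x_p''$. Divide $P$ into \emph{$Q$-cells} according to the grid cube of side $1/R$ in $\R^{k+1}$ containing $(x_p',z_p)$. Let $E_Q(P)$ be the sum of the squares of the sizes of the $Q$-cells.

\begin{lemma}\label{sieve}
(a) If each $Q$-cell has at most $H$ points, then $|J_R(P,\T_Q)|\lesssim HR^k|\T_Q|$.

(b) In general, $|J_R(P,\T_Q)|\lesssim\big(R^kE_Q(P)\,S^\alpha|\T_Q|\big)^{1/2}$.
\end{lemma}

Part (b) is a variant of the double large sieve of Bombieri and Iwaniec \cite{BI}.

\begin{proof}
For $t\in\T_Q$ we have
\begin{equation}\label{phase}
\Phi(p,t)=z_p+\eta_t-x_p'\cdot\xi_t'-x_p''\cdot(\xi_t''-\omega),
\end{equation}
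and the last term is $O(1/R)$.

(a) Fix $t$ and one of the $\lesssim R^k$ possible grid cubes for $x_p'$. Then $R\Phi(p,t)=Rz_p+c+O(1)$, with $c$ independent of $p$. Each interval $[i,i+1)$, $i\in\Z$, contains $Rz_p$ for at most $H$ such points. By the decay of $\psi_R$, they contribute $\lesssim H$ in total.

(b) If $R=1$, there are $O(1)$ cells and $|\T_Q|\lesssim S^\alpha$, so the trivial bound $|J_1|\lesssim|P||\T_Q|$ suffices. Let $R\ge2$, and put $W=\{\lambda\in\R:R/2\le|\lambda|\le2R\}$. Fourier inversion gives
\[
|J_R(P,\T_Q)|\lesssim R^{-1}\int_W\Big|\sum_{p,t}e(\lambda\Phi(p,t))\Big|\,d\lambda .
\]
We remove the last term of \eqref{phase} with the expansion
\[
e\big(-\lambda x_p''\cdot(\xi_t''-\omega)\big)=\sum_{\mathbf m\in\Z_{\ge0}^l}\frac{(-2\pi i\lambda/R)^{|\mathbf m|}}{\mathbf m!}\,(x_p'')^{\mathbf m}\big(R(\xi_t''-\omega)\big)^{\mathbf m}.
\]
The quantities $\lambda/R$, $x_p''$ and $R(\xi_t''-\omega)$ are bounded, and $\sum C^{|\mathbf m|}/\mathbf m!$ converges. So it suffices to prove, for all coefficients $|c_p|,|c_t|\le1$, that
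\begin{equation}\label{goal}
\int_W|F(\lambda)|\,d\lambda\lesssim\big(R^{k+2}E_Q(P)S^\alpha|\T_Q|\big)^{1/2},
\end{equation}
where $F(\lambda)=\sum_{p,t}c_pc_t\,e(\lambda(z_p+\eta_t-x_p'\cdot\xi_t'))$.

We use the following mean value bound. Suppose the points $w_i\in\R^{k+1}$ occupy the grid cubes of side $1/R$ with multiplicities $m_1,m_2,\dots$, and $|c_i|\le1$. Then for any cube $B$ of side $R$,
\begin{equation}\label{mean}
\int_B\Big|\sum_ic_i\,e(\zeta\cdot w_i)\Big|^2d\zeta\lesssim R^{k+1}(m_1^2+m_2^2+\cdots).
\end{equation}
To see this, majorize $1_B$ by a nonnegative function with integral $\lesssim R^{k+1}$ and Fourier support in $B(0,1/R)$, and expand the square.

Fix a Schwartz function $\vartheta$ on $\R^k$ with $\vartheta\ge1$ on $B(0,C_0)$ and $\hat\vartheta$ compactly supported. (If $k=0$, take $\vartheta=1$ and omit the integrals over $\R^k$.) Put
\[
G_\lambda(v)=\vartheta(v)\sum_pc_p\,e(\lambda z_p-\lambda x_p'\cdot v).
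\]
Substitute $\zeta=-\lambda v$, cover $\R^k\times W$ by cubes of side $R$, and use \eqref{mean} together with the decay of $\vartheta$. This gives
\[
\int_W\|G_\lambda\|_2^2\,d\lambda\lesssim R^{-k}\cdot R^{k+1}E_Q(P).
\]
For $\lambda\in W$, the function $\widehat{G_\lambda}$ is supported in $\{|\zeta|\lesssim R\}$. Hence
\[
F(\lambda)=\sum_t\frac{c_t\,e(\lambda\eta_t)}{\vartheta(\xi_t')}G_\lambda(\xi_t')=\int_{|\zeta|\lesssim R}\widehat{G_\lambda}(\zeta)\sum_t\frac{c_t}{\vartheta(\xi_t')}\,e(\zeta\cdot\xi_t'+\lambda\eta_t)\,d\zeta .
\]
A grid cube of side $1/R$ contains $(\xi_t',\eta_t)$ for $\lesssim S^\alpha$ slabs $t\in\T_Q$. By \eqref{mean}, the squared modulus of the last sum has integral $\lesssim R^{k+1}S^\alpha|\T_Q|$ over $\{|\zeta|\lesssim R\}\times W$. Now Cauchy--Schwarz and Plancherel give \eqref{goal}.
\end{proof}

When $k=d$, there is a single $Q$, and every cell has $\lesssim S^\beta$ points. Part (b) becomes
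\begin{equation}\label{L2}
|J_R(P,\T)|^2\lesssim R^dS^{\alpha+\beta}|P||\T| .
\end{equation}
Part (a), the bound $|P|\lesssim(SR)^\beta$, and symmetry give
\begin{equation}\label{trivial}
|J_R(P,\T)|\lesssim\min\big(|P||\T|,\ |\T|S^\beta R^{\min(\beta,d)},\ |P|S^\alpha R^{\min(\alpha,d)}\big).
\end{equation}

\subsection{Combining orthogonality with slicing}
The next estimate allows any $\alpha$. At $S=1$ its exponents are those of Yi's rich-hyperplane bound \cite{Y}. Working at a single frequency removes the restriction $b<\frac1{k+1}$.

\begin{theorem}\label{fourier}
Let $\beta=k+b$, with $0\le k\le d-1$ an integer and $0<b<1$, and put $l=d-k$. Let $(P,\T)$ be a configuration with $|P|\le X$ and $|\T|\le Y$. There is $P_1\subset P$ with $I(P_1,\T)\ge\frac12I(P,\T)$ such that, for every $\T_1\subset\T$ and every $R$,
\[
|J_R(P_1,\T_1)|\lesssim\log^2(2S)\,\big(YS^\beta(XS^\alpha)^bR^{k+lb}\big)^{1/(1+b)}.
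\]
\end{theorem}

\begin{proof}
For each $R$, define $r=r(R)>0$ and $A=A(R)$ by
\[
A=YS^\beta R^kr^b=XS^\alpha R^lr^{-1}.
\]
Then $A^{1+b}=YS^\beta(XS^\alpha)^bR^{k+lb}$. Apply a random orthogonal map, which does not change $J_R$. Let $U_R(p)$ be the sum in Lemma \ref{slice}(a), with this $r$ and $\sigma=1$. Put $H=C\log^2(2S)S^\beta r^b$, and let $P_1$ be the set of $p$ such that $U_R(p)\le H/r$ for every $R$. The sum of $\log^{-2}(2S)$ over powers of two converges. So for large $C$, Markov's inequality shows that each $p$ lies in $P_1$ with probability at least $\frac12$. Fix an orthogonal map with $I(P_1,\T)\ge\frac12I(P,\T)$.

Now fix $R$ and $\T_1$. For each $Q$, let $P^Q$ be the union of the $Q$-cells of $P_1$ with more than $2H$ points. By Lemma \ref{sieve}(a), summed over $Q$, the other cells contribute $\lesssim HR^kY$ to $J_R(P_1,\T_1)$.

The $Q$-cell of a point $p\in P_1$ is contained in $\Sigma(p)$. At most $rU_R(p)\le H$ points $q\in\Sigma(p)$ have $\rho(p,q)<r$. So at least half of the ordered pairs counted by $E_Q(P^Q)$ have $\rho(p,q)\ge r$. By Lemma \ref{slice}(b) with $w=1/R$, a given pair shares a $Q$-cell for $\lesssim R^l/\rho(p,q)$ cubes $Q$. Therefore
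\[
\sum_QE_Q(P^Q)\lesssim R^l\sum_{p\in P_1}U_R(p)\le XR^lH/r .
\]
By Lemma \ref{sieve}(b) and Cauchy--Schwarz in $Q$,
\[
|J_R(P_1,\T_1)|\lesssim HR^kY+\big(HR^kY\cdot XS^\alpha R^lr^{-1}\big)^{1/2}\lesssim\log^2(2S)\,A.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{refined}, and Corollary \ref{dot}}

\subsection{Passing to and from the model}\label{reduction}
Start with balls and slabs as in the Introduction. Sort the slabs into $n$ classes by the largest coordinate of the normal vector. After relabeling coordinates, the hyperplanes in one class have the form $y=\xi\cdot x-\eta$ with $(\xi,\eta)$ bounded. This parametrization is bi-Lipschitz, and $p\cap t\neq\emptyset$ implies $|\Phi|\lesssim\delta$. Rounding $D$ to a power of $2$ affects only constants. The same reduction works in any bounded region, and with slabs of thickness $O(\delta)$.

Next we remove $K_\beta$ (compare \cite[Lemma 3.2]{OS}). List $P$ so that the points in each dyadic cube of side between $\delta$ and $1$ are consecutive. Deal them out cyclically into $N_P=\min(\lceil K_\beta\rceil,|P|)$ classes. Each class is a $(\delta,\beta,O(1))$-set with at most $2|P|/N_P$ points. Split $\T$ into $N_\T$ classes in the same way. We have $N_PN_\T\lesssim K_\alpha K_\beta$. The definition of $\Lambda$, which is nondecreasing in both variables, gives
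\[
N_PN_\T\,\Lambda(2|P|/N_P,\,2|\T|/N_\T)\lesssim K_\alpha K_\beta\,\Lambda(|P|/K_\beta,\,|\T|/K_\alpha).
\]
So it is enough to prove the upper bounds for configurations.

Conversely, given a configuration, apply $(x,y)\mapsto(cx,c^2y)$ to both $P$ and $\T$, with $c$ a small constant. This multiplies $\Phi$ by $c^2$. We obtain balls and slabs as in the Introduction, with spacing constants at most some $K_0$, and every incident pair intersects. Finally, repeat each ball $\lfloor K_\beta/K_0\rfloor$ times and each slab $\lfloor K_\alpha/K_0\rfloor$ times. So the lower bounds also reduce to configurations.

\subsection{Proof of Theorem \ref{refined}}
Construction 2 gives the lower bound. For the upper bound, call a pair of integers $j,k\ge0$ \emph{active} if $j+k=d-1$, $j<\alpha$ and $k<\beta$. For such a pair put $a=\min(1,\alpha-j)$ and $b=\min(1,\beta-k)$.

\begin{lemma}\label{optimize}
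Let $1\le S\le D$ and $R=D/S$. Suppose that
\[
0\le J\le\min\big(XY,\ YS^\beta R^{\min(\beta,d)},\ XS^\alpha R^{\min(\alpha,d)}\big),
\]
and that for every active pair,
\begin{equation}\label{edge}
J^{a+b}\le(YS^\beta)^a(XS^\alpha)^bR^{ka+jb+ab}.
\end{equation}
Then $J\le S\Lambda(X,Y)$.
\end{lemma}

\begin{proof}
Put $A(\tau)=YS^\beta R^{\varphi_\beta(\tau)}$ and $B(\tau)=XS^\alpha R^{\varphi_\alpha(d-\tau)}$. We know that $J\le A(d)$ and $J\le B(0)$, and we need a $\tau$ with $J\le\min(A(\tau),B(\tau))$. If $A(d)\le B(d)$, take $\tau=d$. If $B(0)\le A(0)$, take $\tau=0$.

Otherwise $A(\tau)=B(\tau)$ for some $\tau=k+\gamma$, with $0\le k\le d-1$ an integer and $0\le\gamma\le1$. Put $j=d-1-k$. If $\beta\le k$, then $A(\tau)=A(d)$. If $\alpha\le j$, then $B(\tau)=B(0)$. In both cases we are done. In the remaining case $(j,k)$ is active, with $\varphi_\beta(\tau)=k+\gamma b$ and $\varphi_\alpha(d-\tau)=j+(1-\gamma)a$. The right side of \eqref{edge} is then $A(\tau)^aB(\tau)^b=A(\tau)^{a+b}$.
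\end{proof}

Take $X=|P|$ and $Y=|\T|$, and let $c$ be a small constant. Suppose first that some active pair has $a,b<1$. Then it is the only active pair, and $\alpha,\beta<d$. By Theorem \ref{comb} and the bound $I(P,\T)\le XY$, Lemma \ref{optimize} applies with $S=1$ and $J=cI(P,\T)/\log D$. Thus $I(P,\T)\lesssim\Lambda(X,Y)\log D$.

Now suppose that every active pair has $\max(a,b)=1$. At most one active pair has $b<1$. If there is one, let $P_1$ be given by Theorem \ref{fourier}, with $l=j+1$; otherwise let $P_1=P$. Similarly, if an active pair has $a<1$, apply the symmetric form of Theorem \ref{fourier} to $(P_1,\T)$ to obtain $\T_1$; otherwise let $\T_1=\T$. Then $I(P,\T)\le4I(P_1,\T_1)$.

For each $R$, the number $J=c|J_R(P_1,\T_1)|/\log^2D$ satisfies the hypotheses of Lemma \ref{optimize}. The first hypothesis follows from \eqref{trivial}. Inequality \eqref{edge} follows from \eqref{L2} when $a=b=1$, and from Theorem \ref{fourier} for the other active pairs. So each of the $O(\log D)$ terms in \eqref{decomp} for $(P_1,\T_1)$ is $\lesssim\Lambda(X,Y)\log^2D$. \qed

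\subsection{Proof of Theorem \ref{main}}
We use the notation of \eqref{kappa}. Every configuration has $|P|\lesssim D^\beta$ and $|\T|\lesssim D^\alpha$, so the upper bound is trivial when $\kappa=0$. With $X=D^\beta$ and $Y=D^\alpha$, Construction 1 gives $\gtrsim D^{\alpha+\beta-\kappa(\tau)}$ incidences, where
\[
\kappa(\tau)=\max\big(\beta-\varphi_\beta(\tau),\ \alpha-\varphi_\alpha(d-\tau)\big).
\]
If $\beta\ge\alpha+d$, each slab is incident to $\lesssim D^d$ balls, so $I(P,\T)\lesssim D^{\alpha+d}$. The choice $\tau=d$ attains this. The case $\alpha\ge\beta+d$ is symmetric. Assume from now on that $|\alpha-\beta|<d$.

\begin{itemize}
\item If $j+k\le n-3$, then $\kappa(k+1)=0=\kappa$.

\item Let $j+k=n-2$. Then $\kappa(\tau)=\frac{ab}{a+b}$ for $\tau=k+\frac b{a+b}$. If $ab>0$, Theorem \ref{comb} gives the upper bound, because
\[
\frac{ka+jb+ab+b\beta+a\alpha}{a+b}=\alpha+\beta-\frac{ab}{a+b}.
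\]
The factor $L$ equals $1$ unless $(\alpha,\beta)\in\Delta$.

\item Let $j+k=n-1$. By symmetry we may assume $a\le b$. Then $j\ge1$, since $\beta-\alpha<d$. We have $\kappa(\tau)=\frac{b+ab}{1+b}=\kappa$ for $\tau=k+\frac{b-a}{1+b}$. If $b>0$, apply Theorem \ref{fourier} with $l=j$, $X\asymp D^\beta$ and $Y\asymp D^\alpha$. By \eqref{decomp},
\[
I(P,\T)\lesssim D^{\frac{\alpha+b\beta+k+jb}{1+b}}\sum_S\log^2(2S)\,S^{-\frac{1-ab}{1+b}}\lesssim D^{\alpha+\beta-\kappa},
\]
where $S$ runs over the powers of $2$ in $[1,D]$.

\item Let $j+k\ge n$, a case which includes $\Gamma$. By \eqref{decomp} and \eqref{L2},
\[
I(P,\T)\lesssim D^{(\alpha+\beta+d)/2}\sum_SS^{(\alpha+\beta-n-1)/2}.
\]
This is $\lesssim D^{\alpha+\beta-\kappa}$ off $\Gamma$, and $\lesssim D^n\log D$ on $\Gamma$. On $\Gamma$ it is attained by Constructions 3 and 4. If $\alpha+\beta>n+1$, it is attained by Construction 2 with $S=D$. If $\alpha+\beta<n+1$, then $\kappa\ge\frac{1+a+b}2\ge\max(a,b)$. So $\tau=\beta-\kappa\in[0,d]$ satisfies $\tau\le k$ and $d-\tau=\alpha-\kappa\le j$, which gives $\kappa(\tau)=\kappa$.
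\end{itemize}
These cases cover all pairs $(\alpha,\beta)$. \qed

\subsection{Proof of Corollary \ref{dot}}
Only points $z'$ with $|z'|\ge\frac14$ contribute, so we may restrict $\nu$ to them. On this set the map $z'\mapsto\{z:z\cdot z'=1\}$ is bi-Lipschitz. Let $K$ be large. From each grid cube $Q$ of side $\delta$ with $\mu(Q)>0$, take a point of the support of $\mu$, repeated $\lfloor KD^\beta\mu(Q)\rfloor$ times. This is a $(\delta,\beta,O(K))$-set. In the same way $\nu$ gives a $(\delta,\alpha,O(K))$-set of hyperplanes. Apply Theorem \ref{main} with slabs of thickness $O(\delta)$, as Subsection \ref{reduction} allows. Dividing by $K^2D^{\alpha+\beta}$ and letting $K\to\infty$ gives the upper bound.

For sharpness, take the configurations used in Theorem \ref{main}, shrunk as in Subsection \ref{reduction}. Put $z=(x,y+1)$ and $z'=(-\xi,1)/(1-\eta)$. These maps are bi-Lipschitz near the origin, and $z\cdot z'-1=\Phi(p,t)/(1-\eta)$. Spread mass $c\delta^\beta$ uniformly over each ball $B(z,\delta/10)$, and mass $c\delta^\alpha$ over each ball $B(z',\delta/10)$. For a small constant $c$ these measures satisfy the hypotheses, and each incidence contributes $c^2\delta^{\alpha+\beta}$. \qed

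\section{Appendix}
We prove Lemma \ref{spacing}, in the notation of Construction 1. Put
\[
m_1=\min\big(1-\gamma,\ \gamma+(1-\gamma)(\alpha'-a)\big),\qquad m_2=\min\big(\gamma,\ 1-\gamma+\gamma(\beta'-b)\big).
\]
We first check that $\lambda\le m_1+m_2$, using \eqref{lambda}. The number $m_1+m_2$ is one of four sums, two of which are at least $1$. A third is $2(1-\gamma)+\gamma(\beta'-b)$. This is at least $\beta'-\gamma b$ if $\beta'\le2$, and at least $1$ if $\beta'>2$. The fourth is symmetric to the third. So we can write $\lambda=\lambda_1+\lambda_2$ with $0\le\lambda_i\le m_i$. Put $N_i=\lceil D^{\lambda_i}\rceil$.

Consider a ball of radius $w=\delta D^z$, where $0\le z\le1$. We count the points of $\bigcup g_{u,v}P_0$ that it contains.
\begin{itemize}
\item The set $g_{u,v}P_0$ lies over $[u,u+\delta^{1-\gamma}]$, and $N_1\delta^{1-\gamma}\lesssim1$. So $\lesssim1+wN_1$ values of $u$ occur.
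\item For fixed $u$, a point $(u+x,y)$ of $g_{u,v}P_0$ determines $v=(y+u)/(1+x)$, which is a Lipschitz function of the point. So $\lesssim1+wN_2$ values of $v$ occur.
\item Each set $g_{u,v}P_0$ contributes $\lesssim D^{b\min(z,\gamma)}$ points.
\end{itemize}
The total is $\lesssim D^{F(z)}$, where
\[
F(z)=b\min(z,\gamma)+(z-1+\lambda_1)_++(z-1+\lambda_2)_+ .
\]
We have $F(0)=0$. Since $\lambda_i\le m_i$, we have $F(\gamma)\le b\gamma+\gamma(\beta'-b)=\beta'\gamma$. By \eqref{lambda}, $F(1)=b\gamma+\lambda\le\beta'$. As $F$ is convex on $[0,\gamma]$ and on $[\gamma,1]$, it follows that $F(z)\le\beta'z$ on $[0,1]$. This is the spacing condition for the balls.

For the slabs, a point $(v+\xi,\eta)$ of $g^*_{u,v}\T_0$ determines $u=(\eta+v)/(1+v+\xi)$ once $v$ is fixed. The same count applies with $(\gamma,b,\beta',\lambda_1,\lambda_2)$ replaced by $(1-\gamma,a,\alpha',\lambda_2,\lambda_1)$. \qed

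\end{document}
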